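\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Coo}{C_0^\infty}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\ls}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
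\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\title[Accretive potentials and a complex weight]{Schr\"odinger operators with accretive potentials: Dirichlet realisation via a complex weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gerhat and Siegl on the Dirichlet realisation of $-\nabla\cdot(P\nabla)+V$ with accretive $V$ in a weighted space. Once a phase is attached to the weight, a single estimate shows that the form is coercive, and the classical Lax--Milgram theorem applies. The restriction on the weight is slightly relaxed. We also correct the statement for rough $P$: the multiplier in the hypotheses has to preserve the form domain. This is automatic for Schr\"odinger operators, for locally bounded and locally uniformly elliptic $P$, for locally Lipschitz multipliers, and in one dimension. An explicit example shows that the theorem is false without it.
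\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Schr\"odinger operator $-\Delta+V$ with $\Re V\ge0$ has an m-accretive Dirichlet realisation in $L^2(\Omega)$, see \cite{BK}, but its form need not be sectorial, even after a rotation, if $\Im V$ is large and changes sign. To treat such forms, Almog and Helffer \cite{AH} extended the Lax--Milgram theorem. They replaced coercivity by a pair of inequalities involving a multiplier $\Phi$, which in applications is a regularised sign of $\Im V$. In \cite{KRRS}, this method was combined with exponential weights in the spirit of Agmon \cite{Agmon}.

Recently, Gerhat and Siegl \cite{GS} applied it to
\[
T_w=-\nabla\cdot(P\nabla)+V \quad\text{in}\quad L^2_w(\Omega),
\]
with a sectorial matrix $P$ and a weight $w$ that may grow or decay super-exponentially. Their main theorem, \cite[Thm.~2.2]{GS}, asserts that the Dirichlet realisation is closed, densely defined and has non-empty resolvent set. Its proof, the only one known to us, rests on two generalised coercivity estimates with several free parameters, a lemma on the choice of these parameters, and the two representation theorems of \cite{AH}. A separate density argument identifies the resulting operator with the distributional one.

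In this paper we use instead the complex weight
\[
\omega=w\,\e^{\ii\theta\Phi}
\]
with a fixed angle $\theta\in(0,\pi/2)$, and we test the equation with $\omega f$. The phase turns $V$ towards the positive real axis, from above or from below as needed, so that the form becomes coercive in the usual sense. The restriction on $w$ turns out to be a discriminant condition for a quadratic form in two real variables. Since multiplication by $\omega$ is invertible, no second estimate and no generalised representation theorem is needed. Since it maps the form domain for $w$ onto the one for $1/w$, the operator we obtain is the distributional one from the start.

Several of these ideas are known. Gaining coercivity by an isomorphism of the test space is the $\mathtt T$-coercivity of \cite{BCZ}, and \cite[Sec.~1.2.3]{KRRS} notes that the method of \cite{AH} generalises it. Rotating a form by a constant phase is classical. The multiplier $\Phi$ comes from \cite{AH}, and the estimates in \cite[Thm.~3.3]{KRRS} and \cite[Prop.~3.5]{GS} include what amounts to testing with $w(1+\ii\beta\Phi)f$ for a constant $\beta>0$. The simplification here consists in treating weight and multiplier as one invertible factor.

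We do not prove \cite[Thm.~2.2]{GS} exactly as printed, because in that generality it is false. Its proof relies on \cite[Lem.~3.4]{GS}, which says that $\Phi$ acts boundedly on the form domain $\cV_{w,0}$, the closure of $\Coo(\Omega)$ in an energy space. The argument given there yields the norm bound, but not the invariance of this closure. When $\Re P$ and its inverse are merely locally integrable, smooth functions need not be dense in the energy space, see \cite{Zhikov,CM}. We exploit this to construct data which satisfy all hypotheses of \cite[Thm.~2.2]{GS} and for which $T_w$ is not closed, see Proposition~\ref{prop:counter}. We therefore state the invariance as a condition, see \eqref{inv}, and prove that it holds automatically in the standard situations, see Proposition~\ref{prop:inv}. Theorem~\ref{thm:t} thus contains \cite[Thm.~2.2]{GS} for all data for which \cite[Lem.~3.4]{GS} is true, and in particular for $P=I$ without any additional hypothesis.

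Section~\ref{sec:results} contains the statements, Section~\ref{sec:proofs} the proofs and Section~\ref{sec:example} the counterexample. The Lax--Milgram theorem is recalled in Appendix~\ref{app}. No result of \cite{GS} or \cite{AH} is used.

\subsection{Notation}

We fix a non-empty open set $\Omega\subset\R^d$. A \emph{weight} is a positive, locally Lipschitz function $v$ on $\Omega$, and $\|\cdot\|_v$ is the norm of $L^2_v(\Omega):=L^2(\Omega,v\,\dd x)$. Inner products are linear in the first argument, and $\langle f,g\rangle:=\int_\Omega f\overline g\,\dd x$ whenever the integral exists. For $V:\Omega\to\C$ and $P:\Omega\to\C^{d\times d}$ we write
\[
V=V_1+\ii V_2,\qquad P=P_1+\ii P_2,
\]
with real $V_j$ and Hermitian $P_j$. If $P_1$ is positive definite, we use the pointwise quantities
\[
|\xi|_P:=|P_1^{\frac12}\xi|,\qquad [f]:=\big(|\nabla f|_P^2+(|V|+1)|f|^2\big)^{\frac12}.
\]
Pointwise relations hold almost everywhere, and $\ls$ denotes an inequality up to a constant factor.

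\section{Main results}
\label{sec:results}

\subsection{Dirichlet realisation}

The following hypotheses are those of \cite[Asm.~2.1]{GS}.

\begin{assumption}\label{asm}
Let $w$ be a weight and let $P$, $V$, $\Phi$, $R$ have the following properties.
\begin{enumerate}[\upshape (i)]
\item \emph{Regularity}: $P_1$ is positive definite and $V,\,|P|,\,|P_1^{-1}|\in L^1_\loc(\Omega)$.
\item \emph{Sectoriality}: For some $C_P\ge0$,
\begin{equation}\label{sect}
|\langle P_2\xi,\xi\rangle_{\C^d}|\le C_P|\xi|_P^2,\qquad \xi\in\C^d.
\end{equation}
\item \emph{Accretivity}: $V_1\ge0$.
\item \emph{Multiplier}: $\Phi\in W^{1,1}_\loc(\Omega)$ takes values in $[-1,1]$, and for each $\eps>0$ there is $C_{\Phi,\eps}\ge0$ with
\begin{equation}\label{Phi}
|\nabla\Phi|_P\le\eps|V|^{\frac12}+C_{\Phi,\eps}.
\end{equation}
\item \emph{Remainder}: $|V_2|-\Phi V_2\le R\in L^1_\loc(\Omega)$, and for each $\eps>0$ there is $C_{R,\eps}\ge0$ with
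\begin{equation}\label{R}
\|R^{\frac12}f\|_w^2\le\eps\|[f]\|_w^2+C_{R,\eps}\|f\|_w^2,\qquad f\in\Coo(\Omega).
\end{equation}
\item \emph{Weight}: For some $\kappa_w,\tau_w,C_w\ge0$,
\begin{equation}\label{w}
\frac{|\nabla w|_P}{w}\le\kappa_wV_1^{\frac12}+\tau_w|V_2|^{\frac12}+C_w.
\end{equation}
\end{enumerate}
\end{assumption}

For a weight $v$, the energy space and the form domain are
\[
\cV_v:=\big\{f\in W^{1,1}_\loc(\Omega)\,:\,\|f\|_{\cV_v}:=\|[f]\|_v<\infty\big\},
\qquad
\cV_{v,0}:=\overline{\Coo(\Omega)}^{\,\cV_v}.
\]
The invariance condition discussed in the introduction reads
\begin{equation}\label{inv}
\Phi\,\Coo(\Omega)\subset\cV_{w,0}.
\end{equation}

\begin{theorem}[Dirichlet realisation]\label{thm:t}
Suppose that Assumption~{\rm\ref{asm}} and \eqref{inv} hold and that, for some $\beta>0$,
\begin{equation}\label{ellipse}
\beta\kappa_w^2+\tau_w^2<\frac{4\beta}{1+\beta^2}\,\frac{1-\beta C_P}{1+C_P^2}.
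\end{equation}
Define, with derivatives in the sense of distributions,
\begin{equation}\label{T}
T_wf:=-\nabla\cdot(P\nabla f)+Vf,\qquad
\Dom(T_w):=\{f\in\cV_{w,0}\,:\,T_wf\in L^2_w(\Omega)\}.
\end{equation}
Then $T_w$ is a closed operator in $L^2_w(\Omega)$, its resolvent set contains $-\la$ for all large $\la>0$, and $\Dom(T_w)$ is dense in $\cV_{w,0}$ and in $L^2_w(\Omega)$.
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}[\upshape (i),wide]
\item Inequality \eqref{ellipse} forces $\beta C_P<1$. The condition in \cite[Thm.~2.2]{GS} has $(1+C_P)^2$ in place of $1+C_P^2$, so it implies \eqref{ellipse}.
\item\label{rem:flex} The variant in \cite[Rem.~2.3~(ii)]{GS} is covered as well. Namely, \eqref{R} and \eqref{ellipse} can be replaced by
\begin{gather}
\|R^{\frac12}f\|_w^2\le\int_\Omega\big(\vartheta_R|\nabla f|_P^2+(\kappa_RV_1+\tau_R|V_2|+C_R)|f|^2\big)w\,\dd x,
\label{R.gen}\\
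\frac{\kappa_w^2}{1-\beta\kappa_R}+\frac{\tau_w^2}{\beta(1-\tau_R)}<\frac{4\big(1-\beta(C_P+\vartheta_R)\big)}{(1+\beta^2)(1+C_P^2)},
\label{ellipse.gen}
\end{gather}
where $f\in\Coo(\Omega)$ is arbitrary, the constants are non-negative, $\beta\kappa_R<1$ and $\tau_R<1$. In both versions, \eqref{Phi} is used for only one sufficiently small $\eps$.
\end{enumerate}
\end{remark}

\subsection{Invariance of the form domain}

By \eqref{Phi}, the functions in $\Phi\,\Coo(\Omega)$ are compactly supported elements of $\cV_w$. Thus \eqref{inv} can fail only if such elements cannot be approximated by smooth ones.

\begin{proposition}[Sufficient conditions]\label{prop:inv}
Assumption~{\rm\ref{asm}} implies \eqref{inv} in each of the following cases:
\begin{enumerate}[\upshape (i)]
\item $\Phi$ is locally Lipschitz;
\item $P_1$ and $P_1^{-1}$ are locally bounded, for instance $P=I$;
\item $d=1$.
\end{enumerate}
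\end{proposition}

In general, however, \eqref{inv} cannot be removed from Theorem~\ref{thm:t}.

\begin{proposition}[Counterexample]\label{prop:counter}
For $\Omega=\R^3$ and $w=1$, there are $P$, $V$ and $\Phi$ satisfying Assumption~{\rm\ref{asm}} with $R=0$ and $C_P=\kappa_w=\tau_w=0$ such that the operator \eqref{T} is not closed. In particular, its resolvent set is empty.
\end{proposition}

\section{Proofs and lemmas}
\label{sec:proofs}

Assumption~\ref{asm} is in force throughout this section. By \eqref{sect}, we have $P_1^{-\frac12}PP_1^{-\frac12}=I+\ii B$ with a Hermitian matrix $B$ of norm at most $C_P$. Hence
\begin{equation}\label{M}
|\langle P\xi,\eta\rangle_{\C^d}|\le M|\xi|_P|\eta|_P,\qquad M:=(1+C_P^2)^{\frac12}.
\end{equation}
In particular $|P\nabla f|\le M|P_1|^{\frac12}[f]$. As also $|Vf|\le|V|^{\frac12}[f]$, both functions are locally integrable for $f\in\cV_w$, so \eqref{T} makes sense. For $\la\ge0$, set
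\[
\mathbf t_\la(f,\psi):=\int_\Omega\big(\langle P\nabla f,\nabla\psi\rangle_{\C^d}+(V+\la)f\overline\psi\big)\,\dd x.
\]
The integrand is bounded by $(M+\la)[f][\psi]$, so $\mathbf t_\la$ is bounded on $\cV_w\times\cV_{1/w}$.

\subsection{Form domain}

The first lemma is standard, cf.\ \cite[Lem.~3.1, 3.2]{GS}.

\begin{lemma}[Completeness]\label{lem:V}
For every weight $v$, the space $\cV_{v,0}$ is a Hilbert space and contains all Lipschitz functions with compact support in $\Omega$.
\end{lemma}

\begin{proof}
Since $|\nabla f|\le|P_1^{-1}|^{\frac12}[f]$, a Cauchy sequence in $\cV_v$ converges in $W^{1,1}_\loc(\Omega)$. Along a subsequence, the functions and their gradients converge a.e., and Fatou's lemma gives convergence in $\cV_v$. The mollifications of a compactly supported Lipschitz function have supports in a fixed compact set and converge boundedly a.e., together with their gradients. By dominated convergence, they converge in $\cV_v$.
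\end{proof}

\begin{lemma}[Complex weight]\label{lem:iso}
Let \eqref{inv} hold and let $\theta\in\R$. Then multiplication by $\omega:=w\,\e^{\ii\theta\Phi}$ is an isomorphism of $\cV_{w,0}$ onto $\cV_{1/w,0}$.
\end{lemma}

\begin{proof}
For $f\in\Coo(\Omega)$, the product rule, \eqref{w} and \eqref{Phi} give
\[
[w^{\pm1}f]\ls w^{\pm1}[f],\qquad[\Phi f]\ls[f].
\]
By the first bound, Lemma~\ref{lem:V} and density, the mutually inverse multiplications $w:\cV_{w,0}\to\cV_{1/w,0}$ and $w^{-1}:\cV_{1/w,0}\to\cV_{w,0}$ are bounded. By the second bound and \eqref{inv}, $\Phi$ is a bounded operator on $\cV_{w,0}$. The exponential series shows that so are $\e^{\ii\theta\Phi}$ and its inverse $\e^{-\ii\theta\Phi}$.
\end{proof}

\subsection{Weighted coercivity}

\begin{proposition}[Coercivity]\label{prop:coer}
Under the hypotheses of Theorem~{\rm\ref{thm:t}}, let $\theta:=\arctan\beta$ and $\omega:=w\,\e^{\ii\theta\Phi}$. For all large $\la>0$, the form
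\[
\mathbf a(f,g):=\mathbf t_\la(f,\omega g)
\]
is bounded and coercive on $\cV_{w,0}$.
\end{proposition}

\begin{proof}
Boundedness follows from Lemma~\ref{lem:iso}, so it suffices to prove coercivity for $f\in\Coo(\Omega)$. With $b:=\nabla\omega/\omega=\nabla w/w+\ii\theta\nabla\Phi$, we have
\begin{equation}\label{a}
\mathbf a(f,f)=\int_\Omega\e^{-\ii\theta\Phi}\Big(\langle P\nabla f,\nabla f\rangle_{\C^d}+(V+\la)|f|^2+\langle P\nabla f,fb\rangle_{\C^d}\Big)w\,\dd x.
\end{equation}
Put
\[
c:=\cos\theta,\qquad s:=\sin\theta,\qquad p:=c-sC_P>0,\qquad U:=cV_1+s|V_2|.
\]
Then $|V|\ls U$ and, since $s=\beta c$ and $c^2=1/(1+\beta^2)$, condition \eqref{ellipse} says that
\begin{equation}\label{disc}
K:=M\Big(\frac{\kappa_w^2}{c}+\frac{\tau_w^2}{s}\Big)^{\frac12}<2\sqrt p.
\end{equation}

We have $\cos(\theta\Phi)\ge c$ and $|\sin(\theta\Phi)|\le s$. As the sine is $1$-Lipschitz, also
\[
s|V_2|-V_2\sin(\theta\Phi)=|V_2|\big(\sin\theta-\sin(\theta\Phi\sgn V_2)\big)\le\theta(|V_2|-\Phi V_2)\le\theta R.
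\]
For the first two terms in \eqref{a}, this gives
\begin{equation}\label{diag}
\begin{aligned}
\Re\big(\e^{-\ii\theta\Phi}\langle P\nabla f,\nabla f\rangle_{\C^d}\big)&\ge p|\nabla f|_P^2,\\
\Re\big(\e^{-\ii\theta\Phi}(V+\la)\big)&\ge U+c\la-\theta R.
\end{aligned}
\end{equation}
For the third term, \eqref{w}, the Cauchy--Schwarz inequality in $\R^2$ and \eqref{Phi} yield
\[
M|b|_P\le KU^{\frac12}+M\theta\eps|V|^{\frac12}+M(C_w+\theta C_{\Phi,\eps}).
\]
Fix $\eps$ small. By \eqref{disc}, there are then $q\in(0,1)$ and $C>0$, independent of $\la$, with $M|b|_P\le2q\sqrt{p(U+C)}$. Thus, by \eqref{M},
\begin{equation}\label{cross}
|\langle P\nabla f,fb\rangle_{\C^d}|\le q\big(p|\nabla f|_P^2+(U+C)|f|^2\big).
\end{equation}
Inserting \eqref{diag} and \eqref{cross} in \eqref{a}, we obtain
\[
\Re\mathbf a(f,f)\ge(1-q)\int_\Omega\big(p|\nabla f|_P^2+U|f|^2\big)w\,\dd x+(c\la-C)\|f\|_w^2-\theta\|R^{\frac12}f\|_w^2.
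\]
The claim follows by using \eqref{R} with a small $\eps$ and then taking $\la$ large.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:t}}]
Take $\la$ and $\mathbf a$ from Proposition~\ref{prop:coer}. By Theorem~\ref{thm:LM}, the map $Af:=\mathbf a(f,\cdot)$ is an isomorphism of $\cV_{w,0}$ onto its antidual $\cV_{w,0}^*$. Define
\[
J:L^2_w(\Omega)\to\cV_{w,0}^*,\qquad(Ju)(g):=\langle u,\omega g\rangle.
\]
This operator is bounded because $|\omega|=w$. Its range is dense because only $g=0$ is annihilated by all $Ju$.

Let $f\in\cV_{w,0}$ and $u\in L^2_w(\Omega)$. The equation $(T_w+\la)f=u$ in $\cD'(\Omega)$ means that
\[
\mathbf t_\la(f,\psi)=\langle u,\psi\rangle
\]
for all $\psi\in\Coo(\Omega)$ or, equivalently by continuity, for all $\psi\in\cV_{1/w,0}$. Since $\cV_{1/w,0}=\omega\cV_{w,0}$ by Lemma~\ref{lem:iso}, this is the equation $Af=Ju$. Hence $T_w+\la:\Dom(T_w)\to L^2_w(\Omega)$ is bijective with the bounded inverse $A^{-1}J$, and in particular $T_w$ is closed. Finally, $\Dom(T_w)=A^{-1}\Ran(J)$ is dense in $\cV_{w,0}$, and therefore also in $L^2_w(\Omega)$.
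\end{proof}

\subsection{Assumptions on $R$ and $\Phi$}

\begin{proof}[Proof of Remark~{\rm\ref{rem}~\ref{rem:flex}}]
Replace the phase $\theta\Phi$ by $\Psi:=\arcsin(s\Phi)$. For $F\in C^1([-1,1])$ and $f\in\Coo(\Omega)$ we have $[F(\Phi)f]\ls\|F\|_{C^1}[f]$. Approximating $F$ by polynomials, we see that $F(\Phi)$ is a bounded operator on $\cV_{w,0}$. This applies to $\e^{\pm\ii\Psi}$, so Lemma~\ref{lem:iso} holds for $\omega=w\,\e^{\ii\Psi}$. Moreover,
\[
|\Psi|\le\theta,\qquad|\nabla\Psi|_P\le\beta|\nabla\Phi|_P,\qquad V_2\sin\Psi\ge s|V_2|-sR,
\]
so \eqref{diag} holds with $sR$ in place of $\theta R$. Set
\[
\tilde p:=p-s\vartheta_R,\qquad\tilde U:=(c-s\kappa_R)V_1+s(1-\tau_R)|V_2|.
\]
Condition \eqref{ellipse.gen} is \eqref{disc} with $\tilde p$ in place of $p$ and the two coefficients of $\tilde U$ in place of $c$ and $s$. Hence \eqref{cross} holds with $\tilde p$ and $\tilde U$. Together with \eqref{R.gen}, this gives
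\[
\Re\mathbf a(f,f)\ge(1-q)\int_\Omega\big(\tilde p|\nabla f|_P^2+\tilde U|f|^2\big)w\,\dd x+(c\la-C-sC_R)\|f\|_w^2.
\]
So $\mathbf a$ is coercive for large $\la$, and the proof of Theorem~\ref{thm:t} applies unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:inv}}]
Let $g=\Phi\varphi$ with $\varphi\in\Coo(\Omega)$. All functions below are supported in a fixed compact set, on which $w$ and $w^{-1}$ are bounded.
\begin{enumerate}[\upshape (i),wide]
\item This follows from Lemma~\ref{lem:V}.
\item Since $g\in\cV_w$ and $P_1^{-1}$ is locally bounded, $\nabla g\in L^2(\Omega)^d$. The mollifications $g_k$ of $g$ thus satisfy $\nabla g_k\to\nabla g$ in $L^2(\Omega)^d$, and $g_k\to g$ boundedly a.e. As $P_1$ is locally bounded and $V\in L^1_\loc(\Omega)$, we get $g_k\to g$ in $\cV_w$.
\item This case is known, see \cite{Zhikov}; here is the argument. Splitting $\varphi$ into finitely many pieces, we may assume that $\supp\varphi$ lies in an open interval $E\Subset\Omega$. Choose $\psi_k\in\Coo(E)$ with $\psi_k\to g'$ in $L^2(E,P_1\,\dd x)$. Since $P_1^{-1}\in L^1(E)$, the convergence also holds in $L^1(E)$, so $\int\psi_k\to\int g'=0$. After subtracting small multiples of a fixed test function, we may assume that $\int\psi_k=0$. Then $\psi_k=g_k'$ with $g_k\in\Coo(E)$, and $g_k\to g$ uniformly. Hence $g_k\to g$ in $\cV_w$.\qedhere
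\end{enumerate}
\end{proof}

\section{A counterexample}
\label{sec:example}

The coefficient below is a three-dimensional variant of Zhikov's checkerboard weight, see \cite{Zhikov,CM}. It is large on two cones with a common vertex and small between them. Flux can pass through the vertex, and this lets large imaginary potentials of opposite signs on the two cones cancel. At the same time, $\Phi$ can change from $-1$ to $1$ between the cones with bounded $|\nabla\Phi|_P$.

\begin{proof}[Proof of Proposition~{\rm\ref{prop:counter}}]
Write $r=|x|$, let $B_t\subset\R^3$ be the open ball of radius $t$ about the origin, and put
\[
\Gamma_\pm:=\{x\in B_1\,:\,\pm x_3>r/2\},\qquad\Gamma:=\Gamma_+\cup\Gamma_-.
\]
Choose a smooth function $\sigma:\R^3\setminus\{0\}\to[-1,1]$, homogeneous of degree zero, with $\sigma=\pm1$ where $\pm x_3\ge r/4$. Choose $\chi\in\Coo(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$.

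\begin{enumerate}[\upshape (a),wide]
\item \emph{Coefficients.} For $n\in\N$, let $y_n:=(7n,0,0)$ and
\[
a_n:=\begin{cases}n^2r^{-2}&\text{on }\Gamma,\\ \min\{r^2,1\}&\text{elsewhere},\end{cases}
\qquad Q_n:=3\ii n\sigma\mathbf 1_\Gamma.
\]
On the disjoint balls $y_n+B_3$ define
\[
P(y_n+x):=a_n(x)I,\qquad V(y_n+x):=Q_n(x),\qquad\Phi(y_n+x):=\chi(x)\sigma(x),
\]
and set $P:=I$, $V:=0$, $\Phi:=0$ outside these balls. Since $r^{-2}$ is locally integrable in $\R^3$, so are $P$ and $P^{-1}$. The potential is locally bounded, $V_1=0$ and $\Phi V_2=|V_2|$. The bounded function $\chi\sigma$ satisfies $|\nabla(\chi\sigma)|\ls r^{-1}$ away from the origin, so $\Phi\in W^{1,1}_\loc(\R^3)$. As $\nabla(\chi\sigma)=0$ on $\Gamma$, the function $|\nabla\Phi|_P$ is bounded on $\R^3$. Hence Assumption~\ref{asm} holds with $w=1$, $R=0$ and $C_P=\kappa_w=\tau_w=C_w=0$.

\item \emph{Functions with bounded graph norm.} Let $h(r):=r-r^4/4$ for $r\le1$ and $h(r):=3/4$ for $r\ge1$, and set
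\[
f_n:=\chi\Big(1-\frac{\ii}{n}\,h\sigma\Big).
\]
These functions are Lipschitz, uniformly bounded and supported in $B_3$, and $|f_n|\ge1$ on $\Gamma$. We claim that the distributions $-\nabla\cdot(a_n\nabla f_n)+Q_nf_n$ are functions bounded uniformly in $n$. Split $a_n\nabla f_n=X_n+Y_n$, where
\[
X_n=-\ii n\sigma\,\frac{1-r^3}{r^2}\,\frac xr\,\mathbf 1_\Gamma,\qquad
Y_n=\min\{r^2,1\}\,\nabla f_n\,\mathbf 1_{\R^3\setminus\Gamma}.
\]
Each cone has solid angle $\pi$, so radial integration by parts gives
\[
\int_{\Gamma_\pm}\frac{1-r^3}{r^2}\,\partial_r\varphi\,\dd x=-\pi\varphi(0)+3\int_{\Gamma_\pm}\varphi\,\dd x,\qquad\varphi\in\Coo(\R^3).
\]
Since $\sigma=\pm1$ on $\Gamma_\pm$, the two point masses cancel and $\nabla\cdot X_n=Q_n$. Consequently,
\[
-\nabla\cdot X_n+Q_nf_n=Q_n(f_n-1)=3h\mathbf 1_\Gamma.
\]
On each of the regions $B_1\setminus\overline\Gamma$ and $\R^3\setminus\overline{B_1}$, the field $Y_n$ is $C^1$ up to the boundary, with derivatives bounded uniformly in $n$, and $|Y_n|\ls r^2$ near the origin. Its normal component vanishes on the boundaries of both regions. Indeed, $Y_n$ is radial near the lateral boundary of $\Gamma$, and $\partial_rf_n=0$ on the unit sphere because $h'(1)=0$. By the divergence theorem, $\nabla\cdot Y_n$ has no singular part and is bounded uniformly in $n$. This proves the claim.

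\item \emph{Failure of closedness.} By Lemma~\ref{lem:V} and (b),
\[
F_N:=\sum_{n=1}^N\frac1n\,f_n(\cdot-y_n)\in\Dom(T_1).
\]
The summands have disjoint supports, so by (b) both $F_N$ and $T_1F_N$ converge in $L^2(\R^3)$. However, the limit $F$ of $F_N$ satisfies
\[
\int_{\R^3}|V||F|^2\,\dd x\ge\sum_{n=1}^\infty\frac{3n}{n^2}\,|\Gamma|=\infty.
\]
Thus $F\notin\Dom(T_1)$, and $T_1$ is not closed.\qedhere
\end{enumerate}
\end{proof}

\appendix

\section{Used known results}
\label{app}

Besides elementary facts on Hilbert spaces, weak derivatives and mollifiers, we use only the following theorem.

\begin{theorem}[Lax--Milgram, \cite{LM}]\label{thm:LM}
Let $\mathbf a$ be a bounded sesquilinear form on a Hilbert space $\cV$. Suppose that it is coercive, i.e.\ $\Re\mathbf a(f,f)\ge m\|f\|_\cV^2$ for some $m>0$ and all $f\in\cV$. Then $f\mapsto\mathbf a(f,\cdot)$ is an isomorphism of $\cV$ onto the space $\cV^*$ of bounded antilinear functionals on $\cV$.
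\end{theorem}

\begin{thebibliography}{9}

\bibitem{Agmon}
S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AH}
Y.~Almog and B.~Helffer, On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent, \emph{Comm. Partial Differential Equations} 40 (2015), 1441--1466.

\bibitem{BCZ}
A.-S.~Bonnet-Ben Dhia, P.~Ciarlet Jr. and C.~M.~Zw\"olf, Time harmonic wave diffraction problems in materials with sign-shifting coefficients, \emph{J. Comput. Appl. Math.} 234 (2010), 1912--1919.

\bibitem{BK}
H.~Brezis and T.~Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{CM}
A.~Chiarini and P.~Mathieu, Singular weighted Sobolev spaces and diffusion processes: an example (due to V.~V.~Zhikov), arXiv:1802.06592.

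\bibitem{GS}
B.~Gerhat and P.~Siegl, Schr\"odinger operators with accretive potentials in weighted spaces, arXiv:2609.25826, version dated September 21, 2026.

\bibitem{KRRS}
D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer and P.~Siegl, Non-accretive Schr\"odinger operators and exponential decay of their eigenfunctions, \emph{Israel J. Math.} 221 (2017), 779--802; arXiv:1605.02437.

\bibitem{LM}
P.~D.~Lax and A.~N.~Milgram, Parabolic equations, in \emph{Contributions to the theory of partial differential equations}, Ann. of Math. Studies 33, Princeton University Press, 1954, 167--190.

\bibitem{Zhikov}
V.~V.~Zhikov, Weighted Sobolev spaces, \emph{Sb. Math.} 189 (1998), 1139--1170.

\end{thebibliography}

\end{document}
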